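# A short proof of the transition theorem near a cusp singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jardón-Kojakhmetov, Broer and Roussarie on the transition map of a slow-fast system near a cusp. All the singular passages are instances of one lemma, whose proof needs only Taylor's formula and Gronwall's inequality. Liouville's formula then gives the exponential form of the transition, which turns out to be linear and without shift. Two clauses of the original statement are false as printed. We correct them and show by example that the corrections are needed.

## 1. Introduction

A *slow-fast system* is a differential equation $x'=\varepsilon f(x,z,\varepsilon)$, $z'=g(x,z,\varepsilon)$ with $\varepsilon>0$ small. It has two limits as $\varepsilon\to0$. One is the *layer equation* $x'=0$, $z'=g(x,z,0)$, whose equilibria form the *slow manifold* $S$. The other, in the slow time $t$, is the *constrained differential equation* (CDE) $\dot x=f(x,z,0)$, $0=g(x,z,0)$. Where $S$ is normally hyperbolic, Fenichel's theory [5] describes the flow for $\varepsilon>0$.

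We consider the vector field

$$X=\varepsilon(1+f_1)\frac{\partial}{\partial a}+\varepsilon f_2\frac{\partial}{\partial b}-(z^3+bz+a+\varepsilon f_3)\frac{\partial}{\partial z}+0\frac{\partial}{\partial\varepsilon},\tag{1}$$

where the $f_i(a,b,z,\varepsilon)$ are smooth. Its slow manifold $S=\{z^3+bz+a=0\}$ loses normal hyperbolicity along two curves of folds, which meet in a cusp at the origin.

### 1.1. Motivation

The passage through a fold is classical [11] and has been treated by the blow-up method of [4]; see [10, 2]. Il'in and Suleimanov [7] studied the Abel equation that governs a cusp to leading order. Broer, Kaper and Krupa [1] desingularized (1) and described its flow qualitatively.

Jardón-Kojakhmetov, Broer and Roussarie [9, Theorem 3.1] refined this to a formula for the transition map, with information on its differentiability. Theirs is the only argument for that refinement known to us. It uses a formal normal form [8], center manifolds, the Takens–Bonckaert normal forms, the path method, a partition lemma for smooth functions, a calculus of exponential type maps, and a separate theorem on folds. The proof below uses none of these.

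### 1.2. Statement

Let $\Pi$ be the transition from a section $a=-a^-<0$ to a section $a=a^+>0$. According to [9], in suitable $C^\ell$ coordinates

$$\Pi(B,Z,\varepsilon)=\Big(B+h(B,\varepsilon),\ \phi(B,\varepsilon)+Z\exp\Big(-\frac{A(B,\varepsilon)+\Psi(B,Z,\varepsilon)}{\varepsilon}\Big),\ \varepsilon\Big).\tag{2}$$

Here $-A(B,0)$ is the slow divergence integral. The functions $\phi$ and $\Psi$ vanish at $\varepsilon=0$ and are $C^\ell$ with respect to monomials in each of three regions. Theorem 3.1 proves this for arbitrary smooth $f_i$, with $\phi\equiv0$ and with $\Psi$ independent of $Z$.

Two further clauses in [9] cannot be proved as printed. Counterexamples are given in Appendix B.

* The function $A$ is said to be $C^\ell$. It is not $C^3$, even when all $f_i$ vanish. We prove that it is $C^\ell$ in $(B,|B|^{1/2})$, which suffices for the definition of an exponential type map in [9, Appendix A].
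* The function $h$ is said to be flat at the origin. This fails for $f_2=z$. We prove it whenever $f_2$ is flat at the origin. This includes the setting of [9, Section 3], where all three $f_i$ are taken to be flat.

### 1.3. Idea of the proof

1. We adjoin the integral of the divergence as an extra slow variable. After this, no exponentially small quantity has to be computed in the charts.
2. We observe that regular passages, and the entrance to and exit from a fold or the cusp, are all governed by one model system. Its transition is given by Lemma 2.1.
3. We choose the coordinates last, reading them off from Liouville's formula.

The blow-up and the three regions come from [1, 9], and the division of the fold passage comes from [10]. Liouville's formula serves in [9] to identify $A(B,0)$. Hsu [6] carries a contraction exponent as a slow variable in the study of bifurcation delay. The proof of Lemma 2.1 combines the classical order-by-order elimination of a fast variable with a finite normal form at a resonant saddle. De Maesschalck and Schecter [3] use such a normal form to obtain smoothness in $(\varepsilon,\varepsilon\ln\varepsilon)$.

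Section 2 contains the preliminaries, and Section 3 states and proves the theorem. Lemma 2.1 is proved in Appendix A.

## 2. Preliminaries on slow-fast systems

Throughout, $\ell$ is an arbitrarily large integer, and neighborhoods may depend on it. We therefore do not record the loss of a fixed number of derivatives. A tilde marks values at the end of a transition.

**Definition 2.1.** A *monomial* is a product of real powers of the variables and of their logarithms. Given a finite list $\omega$ of bounded monomials, a function is *$C^\ell$ in $\omega$* if it equals $u(\omega)$ for some $u$ that is $C^\ell$ near the closure of the range of $\omega$.

This property is stable under composition. By a partition of unity, it can be checked locally in $\omega$.

We work with systems

$$\frac{ds}{da}=g(a,s,z,\varepsilon),\qquad \varepsilon\frac{dz}{da}=Q(a,s,z,\varepsilon),\qquad s\in\mathbb R^d,\ z\in\mathbb R.\tag{3}$$

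All data, including the endpoints of the $a$-interval, may depend smoothly on further parameters. These are tacitly included in every statement about differentiability. The *basin* of a point of the slow manifold is its basin of attraction for the layer equation. A *singular orbit* follows the CDE along the attracting part of the slow manifold, and jumps along a fast fiber when it meets a fold.

### 2.1. The slow divergence integral

Where $1+f_1>0$, we write (1) in the form (3), with $s=(b,w)$ and

$$Q=-\frac{z^3+bz+a+\varepsilon f_3}{1+f_1},\qquad g_1=\frac{f_2}{1+f_1},\qquad g_2=-Q_z-\varepsilon\,\partial_bg_1.\tag{4}$$

The new variable $w$ does not occur on the right-hand side. If $w=0$ initially, Liouville's formula for the transition between two sections $a=\text{const}$ reads

$$\det\frac{\partial(\tilde b,\tilde z)}{\partial(b,z)}=\exp(-\tilde w/\varepsilon).\tag{5}$$

On $S$, at $\varepsilon=0$, we have $g_2\,da=(3z^2+b)\,dt=-\operatorname{div}X_0\,dt$. Hence along a singular orbit $w$ increases by $-I$, where $I=\int\operatorname{div}X_0\,dt$ is the *slow divergence integral* over the slow arcs of that orbit.

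### 2.2. The model system and its transition

Let $n\ge3$. Let $\mathcal I\subset[0,\infty)$ and $J$ be compact intervals, with $0$ interior to $J$. For $x\in\mathcal I$, $c\in\mathbb R^d$ and $v\in J$, consider

$$x'=\pm x,\qquad c'=x^{n-1}F(x,\gamma,\delta,v),\qquad \delta v'=H(x,\gamma,\delta,v),\qquad \gamma=\frac{c}{x^2},\quad\delta=\frac{\varepsilon}{x^n}.\tag{6}$$

We call (6) a *model system* if $F$ and $H$ are smooth near $\mathcal I\times\{0\}\times\{0\}\times J$ and

$$F(x,\gamma,0,0)=0,\qquad H(x,\gamma,0,v)=-v\Lambda(x,\gamma,v),\qquad\Lambda>0.$$

**Lemma 2.1.** *Consider a model system with initial values $c$ and $v\in J$.*

*(a) Suppose $0\notin\mathcal I$. For small $c$ and $\varepsilon$, the transition across $\mathcal I$ is $C^\ell$ in $(c,v,\varepsilon)$, up to $\varepsilon=0$. Moreover, $\tilde c=c+O(\varepsilon)$ and $\tilde v=m(\tilde c,\varepsilon)+O(\varepsilon^\ell)$, where $m$ is smooth and $m(\cdot,0)=0$.*

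*(b) Suppose $\mathcal I=[0,x_0]$, fix $R>0$, and let $K$ be sufficiently large. Let*
$$c=r^2\bar c,\qquad\varepsilon=\kappa r^n,\qquad|\bar c|\le R,\qquad0<\kappa\le R,\qquad0<r\le x_0/(2K).$$
*Then the transition across $[Kr,x_0]$ is defined, $\tilde v\in J$, and $\tilde c=c+O(\varepsilon/r)$. The pair $(\tilde c/r^2,\tilde v)$ is $C^\ell$ in*
$$(\bar c,\ v,\ \kappa,\ r,\ \varepsilon r^{-2}\ln r).$$

*(c) In (b), suppose that $c=(c_1,c_2)$, that $F$ and $H$ do not depend on $\gamma_2$, and that $F_1$ is flat along $x=0$. Then the logarithm occurs only in $\tilde c_2$, as a summand $\varepsilon\ln r$ times a $C^\ell$ function of $(\bar c_1,v,\kappa,r)$. There is a smooth function $\Xi(c_1,v,\varepsilon)=c_1+O(\varepsilon)$ such that, along orbits,*
$$c_1|_{x=Kr}=\Xi|_{x=x_0}+O(r^\ell).$$
*If $x$ increases, then $\tilde v=m(\tilde c_1,\varepsilon)+O(\varepsilon^\ell)$ with $m$ smooth. The functions $\Xi$ and $m$ depend only on the system and on $\ell$.*

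### 2.3. Transition of a regular slow-fast system

**Proposition 2.1.** *Let $(s_*(a),z_*(a))$, $a_1\le a\le a_2$, solve the CDE of (3), with $Q_z<0$ along it. Take initial values with $s$ near $s_*(a_1)$ and $z$ in a compact subinterval of the basin of $z_*(a_1)$. The transition from $a_1$ to $a_2$ is smooth in $(s,z,\varepsilon)$ up to $\varepsilon=0$, where it is given by the CDE. For some smooth $m$, the function $\tilde z-m(\tilde s,\varepsilon)$ is flat along $\varepsilon=0$.*

*Proof.* Let $(s_*(a,c),z_*(a,c))$ be the solution of the CDE with $s=s_*(a_1)+c$ at $a_1$. Substitute
$$x=e^a,\qquad s=s_*(a,c),\qquad z=z_*(a,c)+e^{-C(a-a_1)}v.$$
For large $C$, the interval of initial values of $v$ lies in the basin for every $a$, so we obtain a model system. Lemma 2.1(a) applies near each initial point and for every $\ell$, which gives smoothness.

Define $m$ so that its graph is the image of one level set of the initial value $z$. By the lemma, the smooth function $\tilde z-m(\tilde s,\varepsilon)$ is $O(\varepsilon^\ell)$ for every $\ell$, hence flat. ∎

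For system (4), this function $m$ does not depend on $w$.

## 3. Geometric desingularization near the cusp

Let
$$\Sigma^-=\{a=-a^-,\ z>0\},\qquad\Sigma^+=\{a=a^+,\ z<0\},$$
with $a^\pm>0$ arbitrary. For the transition to make sense we assume, as is implicit in [9], that the orbit $\Gamma$ of the CDE through the cusp reaches both sections, and that $1+f_1>0$ in the region traversed. On $\Sigma^-$, we take $b$ near its value on $\Gamma$, and $z$ in any compact subinterval of $(0,\infty)$.

Away from the origin we have $az<0$ on $\Gamma$, so $3z^2+b=2z^2-a/z>0$. Thus $S$ is attracting there. On $\Sigma^-$ the cubic $z^3+bz+a$ has exactly one positive root, and its basin contains all $z>0$.

**Definition 3.1.** Let $0<L<M$. In the $(B,\varepsilon)$ half-plane, the *inner layer* and the *lateral regions* are
$$\Sigma^{\rm inner}=\{|B|<M\varepsilon^{2/5}\},\qquad\Sigma^{\pm b}=\{\pm B>L\varepsilon^{2/5}\}.$$
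We put $\mu=B\varepsilon^{-2/5}$ and $\sigma=\varepsilon|B|^{-5/2}$.

**Theorem 3.1.** *Let $X$ be given by (1), with $f_1,f_2,f_3$ smooth. There are $C^\ell$ coordinates $(B,Z,\varepsilon)$ on $\Sigma^-$ and $(\tilde B,\tilde Z,\varepsilon)$ on $\Sigma^+$, with $B=\tilde B=0$ on $\Gamma$, such that for $(B,\varepsilon)$ near the origin*

$$\Pi(B,Z,\varepsilon)=\Big(B+h(B,\varepsilon),\ Z\exp\Big(-\frac{A(B)+\Psi(B,\varepsilon)}{\varepsilon}\Big),\ \varepsilon\Big).\tag{7}$$

*Here $A>0$, $\Psi(B,0)=0$, and the following hold.*

1. *$-A(B)=I(B)$, the slow divergence integral, and $A$ is $C^\ell$ in $(B,|B|^{1/2})$.*
2. *On $\Sigma^{\rm inner}$, $h$ and $\Psi$ are $C^\ell$ in $(|B|^{1/2},\ \varepsilon^{1/5},\ \mu,\ \varepsilon^{3/5}\ln\varepsilon)$.*
3. *On $\Sigma^{+b}$, they are $C^\ell$ in $(|B|^{1/2},\ \sigma,\ \varepsilon|B|^{-1}\ln|B|)$.*
4. *On $\Sigma^{-b}$, they are $C^\ell$ in $(|B|^{1/2},\ \sigma^{1/3},\ \sigma^{1/3}\ln\sigma,\ \varepsilon|B|^{-1}\ln|B|)$.*
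5. *$h=o(|B|+\varepsilon^{2/5})$. If $f_2$ is flat at the origin, then so is $h$, that is, $h=O((|B|+\varepsilon)^N)$ for all $N$. In that case the last monomial can be replaced by $\varepsilon\ln\varepsilon$ in item 2, and by $\varepsilon\ln|B|$ in items 3 and 4.*

**Remark 3.1.** Each entry in items 2–4 is a monomial in the arguments displayed in the corresponding item of [9, Theorem 3.1]. We thus obtain the differentiability with respect to monomials asserted there, with the monomials made explicit. It follows that the functions are admissible: they are continuous, and their derivatives are bounded by negative powers of $|B|$ and $\varepsilon$. The root $\sigma^{1/3}$ reflects the classical delay of order $\varepsilon^{2/3}$ at a fold [10, 11].

### 3.1. Blow-up and charts

We treat the fold ($k=2$) and the cusp ($k=3$) together. Put $n=2k-1$ and give $(a,s,z,\varepsilon)$ the weights $(k,2,1,n)$. We call the origin an *$A_k$ point* of (3) if $g(0)=0$ and the terms of weight at most $k$ in $-Q$ are
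$$q=q_1z^2+q_2a+q_3\cdot s\quad(k=2),\qquad q=q_0(z^3+s_1z+a)\quad(k=3),$$
with $q_0,q_1,q_2>0$.

Replacing $s$ by $s-g(0)a$ makes the origin of (4) an $A_3$ point. After a translation, the same replacement turns a *generic fold*, that is, a point where
$$Q=Q_z=0,\qquad Q_{zz}<0,\qquad Q_a+Q_sg<0,$$
into an $A_2$ point.

The *central chart* is $(a,s,z,\varepsilon)=(r^k\bar a,r^2\bar s,r\bar z,r^n\kappa)$. In it, (3) becomes

$$\frac{d\bar s}{d\bar a}=O(r),\qquad\kappa\frac{d\bar z}{d\bar a}=-q(\bar a,\bar s,\bar z)+O(r),\tag{8}$$

with right-hand sides smooth in all variables, including $r$. The next lemma provides the directional charts.

**Lemma 3.1.** *At an $A_k$ point, let $\zeta_0$ be a hyperbolic attracting equilibrium of $\zeta'=-q(\pm1,0,\zeta)$, and let $\zeta_0+J$ lie in its basin. There are $x_0>0$ and smooth functions $\theta,\zeta$, with $\zeta(0,0)=\zeta_0$, such that*

$$a=\pm x^k,\qquad s=c+x^3\theta(x,\gamma),\qquad z=x\big(\zeta(x,\gamma)+v\big),\qquad\gamma=c/x^2,\tag{9}$$

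*turns (3) into a model system on $[0,x_0]$. The curves $c=\mathrm{const}$, $v=0$ solve the CDE.*

*Proof.* Since $Q_a(0)\ne0$, the slow manifold is a graph over $(s,z)$. On it the orbits of the CDE satisfy
$$\frac{ds}{dz}=-\frac{gQ_z}{Q_a+Q_sg}.$$
The right-hand side is smooth and vanishes to second order at the origin. Let $s=\beta(z,c)$ be the solution with $\beta(0,c)=c$. Then $\beta(x\zeta,x^2\gamma)-x^2\gamma$ is $x^3$ times a smooth function.

The equation $x^{-k}Q(\pm x^k,\beta(x\zeta,x^2\gamma),x\zeta,0)=0$ is smooth, and at $x=0$ it reduces to $q(\pm1,\gamma,\zeta)=0$. The implicit function theorem gives $\zeta(x,\gamma)$, and hence $\theta$.

Use the time in which $x'=\pm x$, so that $a'=kx^k$. Variation of constants gives
$$c'=kx^k(\mathrm{Id}+x\theta_\gamma)^{-1}\big(g-g|_{v=\delta=0}\big).$$
The last factor is divisible by $x$ and vanishes at $v=\delta=0$. Since $k+1\ge n-1$, this has the required form. In particular, $\gamma'$ is smooth.

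From $z'=kx^kQ/\varepsilon$ we now get $\delta v'=kx^{-k}Q+\delta\cdot(\text{smooth})$. The smooth function $x^{-k}Q$ vanishes at $v=\delta=0$, and equals $-q(\pm1,0,\zeta_0+v)$ at $(x,\gamma)=0$. Hence $\Lambda>0$ if $x_0$ is small. ∎

For system (4), none of the functions in this proof depends on $\gamma_2$. If $f_2$ is flat at the origin, the formulas also show that $\theta_1$ and $F_1$ are flat along $x=0$, so Lemma 2.1(c) applies.

### 3.2. Analysis near a fold

**Proposition 3.1.** *Suppose a singular orbit of (3) starts at $a=a_1$ in the basin of an attracting branch, follows it to a generic fold, jumps to another attracting branch, and follows that branch to $a=a_2$. For nearby initial values, the transition from $a_1$ to $a_2$ is $C^\ell$ in $(s,z,\varepsilon^{1/3},\varepsilon^{1/3}\ln\varepsilon)$. At $\varepsilon=0$ it is given by the singular orbits.*

*Proof.* Near the fold, the orbits of the CDE are smooth curves parametrized by $z$, along which $Q_z$ has a simple zero. So the fold point reached depends smoothly on the initial value of $s$. Regard that value as a parameter, and make the fold point an $A_2$ point at the origin. Put $r=\varepsilon^{1/3}$ and $\kappa=1$. We compose five maps.

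1. Proposition 2.1 takes us to $a=-x_0^2$. There $c$ is smooth and $O(\varepsilon)$, so $c/r^2$ is smooth in $r$.

2. Lemmas 3.1 and 2.1(b) take us to $a=-K^2r^2$.

3. System (8) is regular. At $r=0$, $\bar s$ is constant and $d\bar z/d\bar a=-q_1\bar z^2-q_2\bar a-q_3\cdot\bar s$. For large $\bar a$ the right-hand side is below $-q_1\bar z^2-1$, so every solution tends to $-\infty$ at a finite value of $\bar a$. Our orbit therefore crosses $\bar z=-K'$ transversally for every large $K'$, with $(\bar a,\bar s)$ bounded independently of $K'$. The map to this section is smooth for small $r$.

4. Now put $x=-z$ and $c=(a,s)$, and use the time in which $x'=x$. Then
$$c'=x^2\delta\,\frac{(1,g)}{-x^{-2}Q},\qquad\delta=\varepsilon/x^3.$$
The denominator is smooth in $(x,\gamma,\delta)$ and equals $q_1$ at the origin. With a dummy equation $\delta v'=-v$, this is a model system with $n=3$. Lemma 2.1(b) takes us from $z=-K'r$ to $z=-x_0$, where $c=O(r^2)$.

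5. This point lies in the basin of the second branch. Proposition 2.1 takes us to $a=a_2$.

Each map is $C^\ell$ in its initial data, $r$ and $r\ln r$. In steps 2–4 the slow variables follow the singular orbit up to $O(r^2)$. ∎

### 3.3. Analysis near the cusp

We return to system (4). Apply Lemma 3.1 on the side $a<0$ with $\zeta_0=1$, $J=[-\frac12,\frac12]$, and on the side $a>0$ with $\zeta_0=-1$, $J=[-4,4]$. Let
$$\Sigma^{\rm en}=\{a=-x_0^3\},\qquad\Sigma^{\rm ex}=\{a=x_0^3\}.$$
Transport the slow coordinates $c$ from $\Sigma^{\rm ex}$ to $\Sigma^+$ by the CDE. On $\Sigma^+$ we then have

$$b=b^+(c_1),\qquad w=c_2+w^+(c_1),\tag{10}$$

with $b^+$ and $w^+$ smooth and $db^+/dc_1>0$.

Write $B=r^2\bar B$ and $\varepsilon=r^5\kappa$, where
$$(r,\bar B,\kappa)=(\varepsilon^{1/5},\mu,1)\ \text{ on }\Sigma^{\rm inner},\qquad(r,\bar B,\kappa)=(|B|^{1/2},\pm1,\sigma)\ \text{ on }\Sigma^{\pm b}.$$
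In each region let $\omega$ be the list in item 2, 3 or 4 of Theorem 3.1, with $|B|^{1/2}$ omitted from the list in item 2.

**Proposition 3.2.** *For small $r$, the orbit starting on $\Sigma^{\rm en}$ at $c=(B,0)$, $|v|\le\frac12$, meets $\Sigma^{\rm ex}$ and $\Sigma^+$ in points that are $C^\ell$ in $(\omega,v)$. On $\Sigma^+$,*

$$c=(B,0)+r^2T,\tag{11}$$

*where $T$ is $C^\ell$ in $(\omega,v)$ and vanishes at $r=0$. At $\varepsilon=0$ this value is given by the singular orbit. If $f_2$ is flat at the origin, $\ln r$ occurs only in $c_2$, and only through $\varepsilon\ln r$.*

*Proof.* Lemma 2.1(b) gives the transitions from $\Sigma^{\rm en}$ to $a=-K^3r^3$ and from $a=K^3r^3$ to $\Sigma^{\rm ex}$. Proposition 2.1 gives the transition from $\Sigma^{\rm ex}$ to $\Sigma^+$. Each of the three changes $c/r^2$ by $O(\kappa r^2)$.

It remains to cross $|\bar a|\le K^3$ in the central chart. At its ends, (9) is the smooth change of variables $\bar s=c/r^2+O(r)$, $\bar z=K(\zeta+v)$. By (8), $\bar s$ changes by $O(r)$, and at $r=0$
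$$\kappa\frac{d\bar z}{d\bar a}=-q_0(\bar z^3+\bar B\bar z+\bar a).$$
For large $K$ the strip $|\bar z|\le2K$ contains the entry point and is forward invariant. Hence the orbit leaves with $|v|<4$, as the exit chart requires. Near a given value of $(\bar B,\kappa)$, one of three cases occurs.

* If $\kappa>0$, system (8) is regular and the transition is smooth.
* If $\kappa=0$ and $\bar B=1$, the slow manifold is attracting everywhere. Proposition 2.1 applies, with small parameter $\kappa$ and additional parameter $r$.
* If $\kappa=0$ and $\bar B=-1$, the singular orbit jumps from the generic fold at $\bar z=1/\sqrt3$ to $\bar z=-2/\sqrt3$. Proposition 3.1 applies in the same way, and contributes $\sigma^{1/3}$ and $\sigma^{1/3}\ln\sigma$.

Composing the maps proves everything except the last assertion. That follows from Lemma 2.1(c), since the increments of $w$ simply add up and do not affect the other variables. ∎

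### 3.4. Proof of Theorem 3.1

Call a function on $\varepsilon>0$ *tempered* if its derivatives of order at most $\ell$ are $O(\varepsilon^{-p})$ for some $p$. Call it *negligible* if they are $O(\varepsilon^p)$ for all $p$. A negligible function extends by zero to a $C^\ell$ function. A negligible change in the arguments of a tempered function changes it negligibly. A function that is $C^\ell$ in $\omega$ is tempered in $(B,\varepsilon)$, because $r\ge\mathrm{const}\cdot\varepsilon^{1/5}$.

**The coordinates $B$ and $\tilde B$.** Start at $(b,z)\in\Sigma^-$ with $w=0$. By Proposition 2.1, the orbit meets $\Sigma^{\rm en}$ at a point $(c_1,c_2,v)$ that is smooth in $(b,z,\varepsilon)$, and $v-m(c_1,\varepsilon)$ is negligible for some smooth $m$. At $\varepsilon=0$, $c_1$ and $c_2$ depend only on $b$, and $\partial c_1/\partial b>0$.

Let $(P,W)(B,\varepsilon)$ be the value (11) for $v=m(B,\varepsilon)$. We claim that $P_B$ is $C^\ell$ in $\omega$ and tends to $1$ as $r\to0$. Indeed,
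$$r^2\partial_B=\partial_\mu\ \text{ on }\Sigma^{\rm inner},\qquad r^2\partial_B=\pm\big(\tfrac12r\partial_r-\tfrac52\sigma\partial_\sigma\big)\ \text{ on }\Sigma^{\pm b}.$$
These operators send each entry of $\omega$ to a polynomial in $\omega$, and they are tangent to $r=0$. The claim follows by differentiating $P=B+r^2T_1$, since $T_1$ vanishes at $r=0$. In particular, $P(\cdot,\varepsilon)$ has a tempered inverse.

The orbit of $(b,z)$ meets $\Sigma^+$ with
$$\tilde c_1=P(c_1,\varepsilon)+\text{negligible},\qquad\tilde c_2=c_2+W(c_1,\varepsilon)+\text{negligible}.$$
Define $B=B(b,z,\varepsilon)$ by $P(B,\varepsilon)=\tilde c_1$. Then $B-c_1$ is negligible, so $(B,z,\varepsilon)$ are $C^\ell$ coordinates on $\Sigma^-$. Take $\tilde B=\tilde c_1$. This gives the first component of (7), with $h=P-B=r^2T_1$.

**The coordinates $Z$ and $\tilde Z$.** Let $w^-(B)$ be the value of $c_2$ on $\Sigma^{\rm en}$ at $\varepsilon=0$. By (10),
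$$\tilde b=b^+(P),\qquad\tilde w=E(B,\varepsilon)+\varepsilon\psi(B,z,\varepsilon),\qquad E=w^-(B)+W+w^+(P),$$
where $\psi$ is $C^\ell$. Since $\tilde b$ does not depend on $z$ when $B$ is fixed, (5) becomes

$$\frac{\partial\tilde b}{\partial B}\,\frac{\partial\tilde z}{\partial z}=\frac{\partial b}{\partial B}\,e^{-\psi}\,e^{-E/\varepsilon}.\tag{12}$$

Fix an initial value $z^-$ and put
$$Z=\int_{z^-}^z\frac{\partial b}{\partial B}\,e^{-\psi}\,dz,\qquad A(B)=E(B,0),\qquad\Psi=E-A+\varepsilon\ln\frac{\partial\tilde b}{\partial B}.$$
The integrand is positive and $C^\ell$, so $(B,Z,\varepsilon)$ are $C^\ell$ coordinates.

The image of $\{z=z^-\}$ is a graph $\tilde z=m^+(\tilde b,\varepsilon)$. Its orbits cross $\Sigma^{\rm ex}$ at points that are tempered functions of $(\tilde b,\varepsilon)$. By the last assertion of Proposition 2.1, $m^+$ therefore differs negligibly from a smooth function. So $\tilde Z=\tilde z-m^+(\tilde b,\varepsilon)$ is a $C^\ell$ coordinate. Integrating (12) from $z^-$ to $z$ gives
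$$\tilde Z=Z\exp\big(-(A+\Psi)/\varepsilon\big),$$
which proves (7).

**Items 1–4.** Clearly $\Psi(B,0)=0$. The number $E(B,0)$ is the increment of $w$ along the singular orbit, so $A=-I>0$ by Section 2.1.

By (11) at $\sigma=0$, on each side of $B=0$ the difference $A(B)-A(0)$ is $|B|$ times a $C^\ell$ function $A_\pm(|B|^{1/2})$. Hence
$$A(B)=A(0)+\tfrac12(|B|+B)\,A_+(|B|^{1/2})+\tfrac12(|B|-B)\,A_-(|B|^{1/2}).$$
This proves item 1. The functions $h$, $E$ and $\ln(\partial\tilde b/\partial B)$ are $C^\ell$ in $\omega$, so items 2–4 follow.

**Item 5.** The estimate $h=o(r^2)$ and the replacement of the logarithmic monomial follow from Proposition 3.2. It remains to prove flatness, so suppose $f_2$ is flat at the origin, and follow the orbit that defines $P$.

By Lemma 2.1(c), the value of $c_1$ at $a=-K^3r^3$ is a smooth function of $(B,\varepsilon)$ up to $O(r^\ell)$, the same function in all three regions. In the central chart $c_1$ changes by $O(r^\ell)$, because the orbit stays within $O(r)$ of the origin and $g_1,\theta_1$ are flat. By Lemma 2.1(c) again, on $\Sigma^{\rm ex}$ both $c_1$ and $v$ are smooth functions of $(B,\varepsilon)$ up to $O(r^\ell)$. By Proposition 2.1, so is $P$.

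The germ of $P$ does not depend on $\ell$, so $P$ has an asymptotic power series in $(B,\varepsilon)$. Borel's lemma gives a smooth $\hat P$ with this series, and $\hat P_B(0,0)=1$. Redefine $\tilde B$ by $\hat P(\tilde B,\varepsilon)=\tilde c_1$. This smooth change makes $h$ flat and preserves all the other assertions. ∎

## Appendix A. Normal form and transition of the model system

We prove Lemma 2.1. Put $N=\ell+1$. The symbol $\mathcal O$ stands for any smooth function of $(x,\gamma,\delta,v)$, and $(\gamma,\delta)$ is kept small.

### A.1. Normal form

Give $\gamma$ and $\delta$ the weights $2$ and $n$, and let $\lambda(x,\gamma)=\Lambda(x,\gamma,0)$. We construct a smooth change of $v$, and a change $c\mapsto c+(\varepsilon/x)\mathcal O$, that bring (6) to the form

$$c'=\varepsilon G(c,\varepsilon)+\frac{\varepsilon}{x}\big(F^*(x,\gamma,\delta)+\delta^N\mathcal O\big),\qquad v'=-\Big(\frac{\lambda}{\delta}+\mathcal O\Big)v+\delta^N\mathcal O.\tag{13}$$

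Here $G$ is a polynomial, and $F^*$ has no Taylor terms in $(\gamma,\delta)$ of weight less than $N$.

Note that $\varepsilon/x=x^{n-1}\delta$, so such a change of $c$ alters $\gamma$ by $\delta\mathcal O$ and is invertible. Note also that every smooth $\chi(x,\gamma,\delta,v)$ satisfies $\chi'=\chi_vH/\delta+\mathcal O$.

1. *Linearize the layer equation.* Replace $v$ by
$$v\exp\int_0^v\Big(\frac{\lambda}{\Lambda(x,\gamma,\nu)}-1\Big)\frac{d\nu}{\nu}.$$
This gives $H=-\lambda v+\delta\mathcal O$, a form that the next steps preserve.

2. *Remove $v$ from the slow equation.* Suppose $F=\delta F^0(x,\gamma,\delta)+\delta^jv\Theta$ with $\Theta$ smooth, as is the case for $j=0$. Replace $c$ by
$$c+\frac{\varepsilon}{x}\,\frac{\delta^j}{\lambda}\int_0^v\Theta\,dv.$$
This adds $-\delta^jv\Theta+\delta^{j+1}\mathcal O$ to $F$, so the same form holds with $j+1$ in place of $j$. After $N+1$ repetitions, $c'=(\varepsilon/x)(F^0+\delta^N\mathcal O)$.

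3. *Remove the nonresonant terms.* A Taylor term $\varphi(x)\gamma^i\delta^j$ of $F^0$, of weight $p=2|i|+nj$, contributes $c^i\varepsilon^{j+1}x^{-p-1}\varphi(x)$ to $c'$. Let $\varphi_{p+1}$ be the coefficient of $x^{p+1}$ in $\varphi$, or zero if $0\notin\mathcal I$. Integrating Taylor's formula for $\varphi$ gives a smooth $\chi(x)$ with
$$(x^{-p-1}\chi)'=x^{-p-1}\varphi-\varphi_{p+1}.$$
Replace $c$ by $c-(\varepsilon/x)\chi\gamma^i\delta^j$. The term becomes $\varphi_{p+1}c^i\varepsilon^{j+1}$, which we put into $\varepsilon G$. All other changes in $F^0$ have weight at least $p+n-2>p$. We do this successively for the weights $p<N$.

4. *Straighten the slow manifold.* Suppose $H|_{v=0}=\delta^j\Theta(x,\gamma,\delta)$, as is the case for $j=1$. Replacing $v$ by $v-\delta^j\Theta/\lambda$ raises $j$ by one. When $j=N+1$, we have (13).

### A.2. Transition

We treat (a) and (b) together. In case (a) we fix $r=1$, so that $\kappa=\varepsilon$ and $\bar c=c$ are small, and $G=0$. In both cases put
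$$y=r/x,\qquad\tau=\mp\ln y,\qquad\eta=\varepsilon/r^2=\kappa r^{n-2}.$$
Then $\tau$ is the time in (6), $\gamma=y^2\bar c$ and $\delta=\kappa y^n$. In case (b), $r/x_0\le y\le1/K$. In both cases $\delta$ and $\eta\tau$ are small, and $\int y\,d\tau$ is bounded.

**A priori bounds.** In the original variables, $J$ is forward invariant while $(\gamma,\delta)$ is small. In the new variables, $\bar c\,'=\kappa r^{n-3}y\,\mathcal O$. So $\bar c$ varies by $O(\varepsilon)$ in case (a), and by $O(\kappa r^{n-3}/K)$ in case (b). Hence $\gamma$ stays small, the transition is defined, and $\tilde c=c+O(\varepsilon/r)$.

**The resonant part.** Let $\Phi_t$ be the flow of the vector field $\bar c\mapsto G(r^2\bar c,\varepsilon)$, and write $\bar c=\Phi_{\eta\tau}(u)$. Then (13) becomes

$$u'=y\,\big(y^N\mathcal O_0+\delta^N\mathcal O\big),\qquad v'=-\Big(\frac{\lambda}{\delta}+\mathcal O\Big)v+\delta^N\mathcal O.\tag{14}$$

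Now $\mathcal O$, $\mathcal O_0$ and $\lambda$ are smooth functions of the bounded quantities $(x,y,r,\kappa,\eta\tau,u,v)$. The functions $\mathcal O_0$ and $\lambda$ do not involve $v$.

**Derivatives.** Parametrize the $y$-interval affinely by $\xi\in[0,1]$. In case (b) this means $y=(1-\xi)r/x_0+\xi/K$. Let $\partial^j$ denote a derivative of order $j$, at fixed $\xi$, with respect to $\kappa$, the initial values of $(u,v)$, any parameters, and, in case (b), $r$. Then
$$\partial^jx,\ \partial^j(\eta\tau)=O(y^{-j}),\qquad\partial^jy^p=O(y^{p-j}),\qquad\partial^j\delta^p=O(\delta^{p-j}),\qquad\partial^j\frac{d\tau}{d\xi}=O(y^{-j})\frac{d\tau}{d\xi},$$
and $y^{-1}=O(\delta^{-1})$.

Choose $\lambda_0>0$ with $\lambda\ge3\lambda_0$. With $\tau_0$ the initial time, put
$$\rho=\delta^N+\exp\Big(-\int_{\tau_0}^\tau\frac{\lambda_0}{\delta}\,d\tau\Big).$$
For small $\delta$ we have $\rho\le2$ and $-\rho'/\rho\le\lambda_0/\delta$. We claim that

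$$\partial^ju=O(1),\qquad\partial^jv=O(\rho\,\delta^{-j}),\qquad0\le j\le N.\tag{15}$$

Suppose this holds for the orders below $j$. Put $U=|\partial^ju|$ and $V=\delta^j|\partial^jv|/\rho$, both of which are bounded at $\tau_0$. Write (14) in the time $\xi$, apply $\partial^j$, and return to the time $\tau$. Each term of the second equation contains $v$, $\delta^N$, or a derivative of one of them. Therefore
$$(\partial^ju)'=O(y)(1+U+V),\qquad(\partial^jv)'=-\Big(\frac{\lambda}{\delta}+O(1)\Big)\partial^jv+O(\rho\,\delta^{-1-j})(1+U),$$
where the coefficient $O(1)$ is bounded independently of $K$. For small $\delta$ it follows that
$$U'\le Cy(1+U+V),\qquad\delta V'\le-\lambda_0V+C(1+U).$$
The second inequality gives $V(\tau)\le C'\big(1+\sup_{[\tau_0,\tau]}U\big)$. Since $\int y\,d\tau$ is bounded, Gronwall's inequality applied to the first now bounds $U$, and hence $V$. This proves (15).

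**Proof of (a) and (b).** The length of the $\tau$-interval is bounded below. On a final subinterval of fixed length, $\delta$ is comparable to its final value. Hence $\rho=O(\delta^N)$ at the endpoint.

By (15), the final values of $u$ and $v$ therefore have bounded derivatives up to order $N=\ell+1$. So they extend as $C^\ell$ functions to $\kappa=0$ and $r=0$. Moreover, the final value of $v$ is $O(\delta^N)$. At a fixed $x>0$, the set $v=0$ is a smooth graph $v=m(c,\varepsilon)$ in the original variables, with $m(\cdot,0)=0$. This proves (a).

In case (b), the ends of the interval are $(x,y)=(Kr,1/K)$ and $(x_0,r/x_0)$. There the changes of Section A.1 are smooth in $(\bar c,v,\kappa,r)$, and $\eta\tau$ is a smooth function of $(\kappa,r,\eta\ln r)$. Returning to the original variables proves (b).

**Proof of (c).** Under these hypotheses, the corrections made in Section A.1 do not depend on $c_2$, and the corrections to $c_1$ are flat along $x=0$. Hence $G=(0,G_2(c_1,\varepsilon))$, and $\Phi_{\eta\tau}$ only adds $\varepsilon\tau G_2$ to $c_2$. This proves the assertion on the logarithm.

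In (13), the first component of $c'$ is flat along $x=0$ and divisible by $y^N$. It is therefore $O(x^{N+1}y^N)=O(xr^N)$, so the new $c_1$ varies by $O(r^N)$. At $x=Kr$ it differs from the original $c_1$ by $O(r^N)$. Let $\Xi$ be its expression at $x=x_0$. The assertion on $\tilde v$ follows as in (a). ∎

## Appendix B. Two examples

We first check that no choice of coordinates can remove the obstructions below. Suppose $\Pi$ has the form (2) in some $C^\ell$ coordinates centered on $\Gamma$. The limit map $(B,Z)\mapsto(B+h(B,0),0)$ collapses exactly the fast fibers. So at $\varepsilon=0$, $B$ is a function of $b$ alone, and $B+h(B,0)$ equals $P(\cdot,0)$ up to $C^\ell$ diffeomorphisms on both sides.

Furthermore, the image of a small rectangle $[B_1,B_2]\times[0,Z_1]$ has area $Z_1\int\exp(-(A+\Psi)/\varepsilon)\,d\tilde B$. The integral runs over an interval whose length has a positive limit. Comparing this with (5), and shrinking the rectangle, shows that $A(B,0)$ must equal $\lim_{\varepsilon\to0}\tilde w=-I$.

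In both examples, a singular orbit that meets the fold at $z=z_0>0$, $b=-3z_0^2$ jumps to $z=-2z_0$.

**Example B.1 ($A$ is not $C^3$).** Let $f_1=f_2=f_3=0$, and let $\zeta^\pm(b)$ be the value of $z$ on $S\cap\Sigma^\pm$. Along the CDE, $b$ is constant and $dt=-(3z^2+b)\,dz$. For $b\ge0$,
$$-I(b)=\int_{\zeta^+}^{\zeta^-}(3z^2+b)^2\,dz,$$
and the right-hand side is smooth across $b=0$. For $b<0$, the interval skipped by the jump must be omitted. It contributes
$$\int_{-2z_0}^{z_0}(3z^2+b)^2\,dz=\frac{162}{5}\Big(\frac{|b|}{3}\Big)^{5/2}.$$
Hence $A(\cdot,0)$ is not $C^3$. This term is absent from the formula for $I$ in [9].

**Example B.2 ($h$ need not be flat).** Let $f_1=f_3=0$ and $f_2=z$. Along the CDE, $db/dz=-z(3z^2+b)/(1+z^2)$, which has the first integral
$$c_1=2+(b+z^2-2)\sqrt{1+z^2}=b+\tfrac12bz^2+\tfrac34z^4+O(|b|z^4+z^6).$$
Orbits with $c_1\ge0$ do not jump. For $c_1<0$, the jump increases $c_1$ by $\frac{27}{4}z_0^4+O(z_0^6)$. Therefore
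$$P(B,0)=B+\tfrac34\min(B,0)^2+O(|B|^3).$$
This map has no Taylor expansion of order two at $0$, and $C^2$ changes of coordinates preserve that property. So $h$ cannot be flat. For this reason we have not used the reduction to flat $f_i$ on which [9] relies.
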